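\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\wt{\widetilde}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\fm{\mathfrak{m}}
\def\fc{\mathfrak{c}}
\def\eps{\varepsilon}
\def\sK{\mathsf{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cork}{cork}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{The Wahl map of singular curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 14H10; Secondary 14H51}
\keywords{K3 surface, Wahl map, Severi variety.}

\begin{abstract}
Let $g=10$ or $g\ge 12$. We show that on a general primitively polarized K3 surface $(S,H)$ of genus $g+1$ the normalization of every 1-nodal curve in $|H|$ has surjective Wahl map. For each $\delta\ge 1$ the same holds on a non-empty open set of $\delta$-nodal curves on a general surface of genus $g+\delta$. The range of $g$ is optimal. We also prove surjectivity for all singular curves in $|H|$, with arbitrary singularities, whose geometric genus is slightly more than half the arithmetic genus, or larger.
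\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the Wahl map
\[
\Phi_C:\bigwedge^2H^0(C,\omega_C)\longrightarrow H^0(C,\omega_C^3)
\]
of the normalization $C$ of a singular curve on a K3 surface. Let $g\ge 2$ be the genus of $C$. The Wahl map of a nonsingular hyperplane section of a K3 surface is never surjective \cite{Wa,BeM}, while that of a general curve is surjective if $g=10$ or $g\ge 12$ \cite{CHM}. In the other genera no curve has surjective Wahl map. For $g\le 9$ this is a dimension count, and for $g=11$ it holds because the general curve lies on a K3 surface \cite{MM}.

Sernesi \cite{Se} proved that $\Phi_C$ is surjective when $C$ normalizes a 1-nodal curve in the primitive system of a general K3 surface and $g=40,42$ or $g\ge 44$. He expected the true range to be $g=10$, $g\ge 12$. For $g=10$ the case of a general 1-nodal curve follows from \cite{FKPS}. We know of no later improvement of this range. The papers \cite{Ha,Ke,FS} prove non-surjectivity for a different gaussian map, twisted by the points over the singularities, and \cite{CLM00,GC} treat nodal curves on rational surfaces. Our first result confirms Sernesi's expectation.

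\begin{thm}\label{T:one}
Let $g=10$ or $g\ge 12$, and let $(S,H)$ be a primitively polarized K3 surface of genus $g+1$ which is general, or satisfies $\Pic(S)=\bZ H$. Let $\wt C\in|H|$ be any integral curve whose only singularity is one node or one ordinary cusp. Then its normalization has surjective Wahl map.
\end{thm}

The same optimal range works for any number of nodes.

\begin{thm}\label{T:many}
Let $g=10$ or $g\ge 12$, let $\delta\ge 1$, and let $(S,H)$ be a general primitively polarized K3 surface of genus $g+\delta$. In the Severi variety of integral $\delta$-nodal curves of $|H|$, the curves whose normalization has surjective Wahl map form a non-empty open set.
\end{thm}

This Severi variety is irreducible according to \cite[Theorem 1.2]{BL}, so that the open set is dense. Our proofs do not use this fact.

Sernesi also asked about worse singularities. We answer as follows.

\begin{thm}\label{T:all}
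Let $(S,H)$ be a polarized K3 surface with $\Pic(S)=\bZ H$. Let $\wt C\in |H|$ be any singular curve, and let $m_1,\dots,m_r\ge 2$ be the multiplicities of its singular points, infinitely near ones included. If
\[
\sqrt{H^2}\ \ge\ 9+\sqrt{m_1^2+\dots+m_r^2},
\]
then the normalization of $\wt C$ has surjective Wahl map. If all $m_i=2$, the constant $9$ can be replaced by $9/2$.
\end{thm}

If $p$ is the arithmetic genus and $\delta=p-g$, then $\sum m_i^2\le 4\delta$. So Theorem \ref{T:all} covers all curves with $1\le\delta\le p/2-O(\sqrt p)$. A statement about all curves needs some bound on $\delta$, since for large $\delta$ there are curves with hyperelliptic normalization \cite{CK}. We do not claim that this bound is sharp.

We now describe the proofs. As in \cite{Se}, we factor $\Phi_C$ into a gaussian map on the surface and a restriction map. For Theorem \ref{T:one}, the main point is to produce enough elements in the kernel of the gaussian map of $(S,H)$. We obtain them as determinants attached to rank three Lazarsfeld--Mukai sheaves \cite{La86} of curves with a triple point. Such determinants are the theta functions familiar from strange duality, see \cite{OG}. For Theorem \ref{T:many} we prove the 1-nodal case on a surface containing a rational curve of degree $\delta$, attach this curve as a tail, and deform. Attaching rational curves is a device taken from \cite{BHT,Ke}. Theorem \ref{T:all} is based on a multiplier ideal version of Ein's vanishing argument on the blow-up of the diagonal (see \cite{CLM96}). The use of the nef cone of the Hilbert square for gaussian maps is due to R\'{\i}os Ortiz \cite{RO}.

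In \S\ref{S:gen} we set up the factorization. The restriction map is treated in \S\ref{S:rho} and the gaussian map of $(S,H)$ in \S\ref{S:S}. The three theorems are proved in \S\ref{S:one}, \S\ref{S:many} and \S\ref{S:all}. The ground field is $\bC$, and local computations are made in the analytic topology.

\section{Gaussian maps with base conditions}\label{S:gen}

Let $(S,H)$ be a polarized K3 surface and $\Omega=\Omega^1_S$. For local functions put $w(a,b)=a\,db-b\,da$. From $w(ua,vb)=uv\,w(a,b)+ab\,w(u,v)$ we get
\begin{gather}
w(a,ub)+w(ua,b)=2u\,w(a,b),\qquad w(a,ub)-w(ua,b)=2ab\,du,\label{E:w1}\\
w(a,uvb)=w(ua,vb)+w(va,ub)-w(uva,b).\label{E:w2}
\end{gather}
Let $\cI\subset\cO_S$ be an ideal of finite colength, and let $\Omega_\cI\subset\Omega$ be the sheaf spanned over $\bC$ by the forms $w(a,b)$ with $a,b\in\cI$. By \eqref{E:w1} it is an $\cO_S$-module containing $\cI^2\Omega$. The operation $w$ defines a gaussian map
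\[
\Phi_\cI:\bigwedge^2H^0(\cI(H))\longrightarrow H^0(\Omega_\cI(2H)).
\]
For $\cI=\cO_S$ this is the usual gaussian map of $(S,H)$, which we denote by $\Phi_S$.

Let $\Delta\subset S\times S$ be the diagonal. A sufficient condition for the surjectivity of $\Phi_\cI$ is
\begin{equation}\label{E:crit}
H^1\bigl(S\times S,\ ((\cI\boxtimes\cI)\cap\cI_\Delta^2)\otimes(H\boxtimes H)\bigr)=0.
\end{equation}
Indeed, $\Omega_\cI$ lies in the image of $(\cI\boxtimes\cI)\cap\cI_\Delta\to\cI_\Delta/\cI^2_\Delta=\Omega$. So under \eqref{E:crit} each section of $\Omega_\cI(2H)$ lifts to a tensor in $H^0(\cI(H))^{\otimes2}$ vanishing on $\Delta$, and the symmetric part of this tensor maps to zero.

Let $\wt C\in|H|$ be an integral curve with equation $f$ and normalization $\nu:C\to\wt C$. The conductor $\fc$ is the largest $\nu_*\cO_C$-module contained in $\cO_{\wt C}$. Its preimage $\cA\subset\cO_S$ is the adjoint ideal. We have $\nu_*\omega_C=\fc(H)$, hence a surjection $H^0(\cA(H))\to H^0(\omega_C)$ with kernel $\bC f$. Pulling back forms gives a map $\Omega_\cA\to\fc^2\nu_*\omega_C$. It is onto, by the second identity in \eqref{E:w1} for $a,b\in\fc$ and $u\in\nu_*\cO_C$. Calling its kernel $\cK$, we obtain
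\begin{equation}\label{E:rho}
0\longrightarrow\cK(2H)\longrightarrow\Omega_\cA(2H)\overset{\rho}{\longrightarrow}\nu_*\omega_C^3\longrightarrow0 .
\end{equation}
Since $w$ commutes with pull-back, we have:

\begin{lemma}\label{L:factor}
The maps $\Phi_C$ and $H^0(\rho)\circ\Phi_\cA$ have the same image. In particular, if $H^0(\rho)$ is surjective then $\cork\Phi_C\le\cork\Phi_\cA$.
\end{lemma}

\section{The restriction map $H^0(\rho)$}\label{S:rho}

A local section $\alpha$ of $\cK$ satisfies $\alpha|_{\wt C}=r(\alpha)\,df$ in $\Omega|_{\wt C}$, for a meromorphic function $r(\alpha)$ on $\wt C$. These functions form a fractional ideal $\cN$. It contains $\fc$, because $r(w(a,f))=a$ for $a\in\cA$. We get an exact sequence
\begin{equation}\label{E:res}
0\longrightarrow\cK'\longrightarrow\cK(2H)\longrightarrow\cN\otimes\omega_{\wt C}\longrightarrow0,
\qquad \cK'=\Omega_\cA(2H)\cap f\,\Omega(H).
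\end{equation}
The next lemma extends \cite[Lemma 3]{Se} from one node to arbitrary singularities.

\begin{lemma}\label{L:rho}
Let $\wt C$ be singular. Assume that $H^1(\cA\Omega(H))=0$, or that $f$ is a section of $\cA^2(H)$ and $H^1(\Omega(H))=0$. Then $H^0(\rho)$ is surjective.
\end{lemma}

\begin{proof}
Recall that $f\in\cA$ and $\cA^2\Omega\subset\Omega_\cA$. So $\cK'$ contains $f\cA\Omega(H)$ with finite colength, and in the second case $\cK'=f\,\Omega(H)$. In both cases $H^1(\cK')=0$. By \eqref{E:rho}, \eqref{E:res} and duality, it remains to prove $\Hom(\cN,\cO_{\wt C})=0$.

Such a homomorphism is multiplication by a rational function $u$ with $u\fc\subset\cO_{\wt C}$. Then $u\fc\subset\fc$ by maximality of $\fc$, so $u$ is regular on $C$, hence constant. Thus we need only show that $\cN\not\subset\cO_{\wt C}$. Let $x,y$ be coordinates at a singular point $P$.

Suppose that $\nu$ ramifies at a point $z$ over $P$. The form $dx/f_y=-dy/f_x$ generates $\fc^{-1}\nu_*\omega_C$, and $dx,dy$ vanish at $z$. Hence $f_x,f_y\in\fc(-z)$. If $u\in\fc(z)$ then $uf_x,uf_y\in\fc^2$, so $u\,df$ is the restriction of a form in $\cA^2\Omega$. Therefore $\cN\supset\fc(z)$, which is not contained in $\cO_{\wt C}$.

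Otherwise all branches at $P$ are nonsingular. Write $f=l_1l_2h$, where $l_1,l_2$ define two of them. The function $l_2h$ vanishes on all branches but the first, which is nonsingular, so $l_2h\in\cA$. Likewise $l_1h\in\cA$. The form
\[
\alpha=w(l_2h,l_1h)=h^2(l_2\,dl_1-l_1\,dl_2)
\]
belongs to $\cK$, and $r(\alpha)$ equals $h$ on the first branch, $-h$ on the second and $0$ on the others. If $r(\alpha)$ were in $\cO_{\wt C}$, then $r(\alpha)+h$ would be a multiple of $l_2h$. This is impossible, because it equals $2h$ on the first branch.
\end{proof}

\section{The gaussian map on $S$}\label{S:S}

Write $H^2=2d$. We call $(S,H)$ \emph{admissible} if $H$ is ample, $d\ge10$, and one of the following holds:
\begin{itemize}
\item $\Pic(S)=\bZ H$, in which case we put $R=0$;
\item $\Pic(S)=\bZ H\oplus\bZ R$, where $R$ is a nonsingular rational curve and $k:=H\cdot R\ge2$.
\end{itemize}
The \emph{weight} of a class is its coefficient of $H$. The class $H_0=2H+(H\cdot R)R$ is zero on $R$ and positive on every other curve. So an effective divisor has positive weight unless it is a multiple of $R$. A point of $S$ is \emph{ordinary} if it lies on no nonsingular rational curve. All points are ordinary in the first case, and a general point is ordinary in the second.

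\begin{lemma}\label{L:num}
Let $(S,H)$ be admissible and $M\in\Pic(S)$.
\begin{itemize}
\item[(a)] If $M^2\ge0$ and $0<H\cdot M<2d$, then $(H-M)^2<0$.
\item[(b)] If $M^2=-2$, then $R\neq0$ and $|H\cdot M|\ge k$. If also $H\cdot M=2$, then $M=R$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) failed, both $M$ and $H-M$ would move by Riemann--Roch, so both would have positive weight. For (b), write $M=aH+bR$. Comparing discriminants gives
\begin{equation}\label{E:disc}
(H\cdot M)^2+4d=b^2(k^2+4d).
\end{equation}
Hence $|H\cdot M|\ge k$. If $H\cdot M=2$, then $k=2$, $b=\pm1$ and $da+b=1$, so $M=R$.
\end{proof}

\begin{lemma}\label{L:free}
Let $(S,H)$ be admissible and let $\sigma:X\to S$ be the blow-up of an ordinary point $P$, with exceptional curve $E$. Then $H^1(\fm_P^3(H))=0$ and $|\sigma^*H-2E|$ is base point free. If $d\ge12$, so is $|\sigma^*H-3E|$.
\end{lemma}

\begin{proof}
We claim that $\sigma^*H-4E$ is nef. If not, some integral curve $M$ of multiplicity $m\ge1$ at $P$ has $H\cdot M\le4m-1$. We have $M^2\ge\max(0,m^2-m-2)$. The Hodge index theorem gives $20(m^2-m-2)\le(4m-1)^2$, so $m\le5$. Then $H\cdot M<2d$ and $(H-M)^2\ge2d+m^2-9m\ge0$, against Lemma \ref{L:num}(a). Since $\sigma^*H-4E$ is also big and $K_X=E$, Kawamata--Viehweg vanishing gives the first assertion.

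Let $N=\sigma^*H-jE$, with $j=3$, or with $j=4$ and $d\ge12$. It is nef and $N^2\ge8$. If $|K_X+N|$ has a base point, Reider's theorem \cite{Re} gives an effective divisor $\Gamma=\sigma^*M-mE$ with $N\cdot\Gamma=e$ and $\Gamma^2=e-1$, where $e\in\{0,1\}$. Thus $H\cdot M=jm+e$ and $M^2=m^2-1+e$. It follows that $M\ne0$, $H\cdot M>0$ and $M^2\ge0$. The index theorem gives $(j^2+8)(m^2-1+e)\le(jm+e)^2$, whence $m\le1$ and $H\cdot M\le5$. This again contradicts Lemma \ref{L:num}(a).
\end{proof}

Let $\beta:Y\to S\times S$ be the blow-up of $\Delta$, with exceptional divisor $\Lambda=K_Y$. Subscripts $1,2$ denote pull-backs to $Y$ from the two factors. Let $\pi:Y\to S^{[2]}$ be the double cover of the Hilbert square. We have $\Pic(S^{[2]})=\Pic(S)\oplus\bZ\eps$, where $\eps^2=-2$ for the Beauville form, and
\[
\pi^*(H-t\eps)=H_1+H_2-t\Lambda,\qquad\pi_*\cO_Y=\cO\oplus\cO(-\eps).
\]
We use the following description of the ample cone (\cite{BM}, see \cite[Theorem 5.1]{DM}). It is a chamber cut out in the positive cone by the walls orthogonal to the classes of square $-2$, and to the classes of square $-10$ and divisibility $2$. Across a wall of the second kind lies the ample cone of the Mukai flop along finitely many disjoint planes, whose lines are numerically equivalent \cite{WW,HT}.

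\begin{prop}\label{P:S}
If $(S,H)$ is admissible, then $\Phi_S$ is surjective and $H^i(\Omega(2H))=0$ for $i>0$.
\end{prop}

\begin{proof}
It suffices to show that $H-j\eps$ has no higher cohomology for $j=1,2,3$. Indeed, the same then holds for $\cI_\Delta^j\otimes(H\boxtimes H)$ with $j=1,2$, and both assertions follow.

The class $H-t\eps$ is ample for small $t>0$, and has positive square for $0<t\le3$. Let us find the walls that it meets for $0<t<3$. Since $H$ is ample on $S$, the coefficient $a$ below is non-zero, and we take it positive.

A wall of the first kind is given by $M-a\eps$ with $M^2=2a^2-2$ and $0<H\cdot M<6a$. The index theorem gives $20(2a^2-2)\le(6a-1)^2$, so $a\le2$. Both $a=1$ and $a=2$ are excluded by Lemma \ref{L:num}(a).

A wall of the second kind is given by $2M-a\eps$ with $a$ odd, $2M^2=a^2-5$ and $0<H\cdot M<3a$. Now $10(a^2-5)\le(3a-1)^2$, so $a\le3$, and Lemma \ref{L:num}(a) excludes $a=3$. If $a=1$, then $M=R$ and $k=2$ by Lemma \ref{L:num}(b), and the wall is met at $t=2$.

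Hence $H-j\eps$ is big and nef, and Kawamata--Viehweg applies, unless $k=2$ and $j=3$. In this case $H-3\eps$ becomes big and nef after the flop. It has degree $-1$ on the lines of the flopped planes, because one of these planes is $R^{[2]}$. Let $\tau:Z\to S^{[2]}$ be their blow-up, whose exceptional divisor is $K_Z$. The pull-back to $Z$ of the flopped class is $\tau^*(H-3\eps)-K_Z$. So Kawamata--Viehweg on $Z$ gives the required vanishing.
\end{proof}

\section{Curves with one double point}\label{S:one}

In this section $(S,H)$ is admissible and $P$ is an ordinary point. Put $V=H^0(S,H)$ and $\sK=\ker\Phi_S\subset\bigwedge^2V$. Fix $s\in V$ with $s(P)\ne0$. Every $\theta\in\bigwedge^2V$ can be written uniquely as
\[
\theta=s\wedge\iota_P(\theta)+\theta',\qquad\iota_P(\theta)\in H^0(\fm_P(H)),\quad\theta'\in\bigwedge^2H^0(\fm_P(H)).
\]
If $\theta$ is viewed as a section of $H\boxtimes H$, then $\iota_P(\theta)$ is its restriction to $P\times S$.

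\begin{lemma}\label{L:iota}
The map $\iota_P$ sends $\sK$ to $H^0(\fm_P^3(H))$, and
\[
\cork\Phi_{\fm_P}\le\cork\bigl[\iota_P:\sK\to H^0(\fm_P^3(H))\bigr].
\]
\end{lemma}

\begin{proof}
Let $T=\Phi_S^{-1}(H^0(\Omega_{\fm_P}(2H)))\supset\sK$. Take $\theta\in T$, put $t=\iota_P(\theta)$, and trivialize $H$ near $P$ by $s$. Then $dt=\Phi_S(\theta-\theta')$ lies in $\Omega_{\fm_P}=\fm_P^2\Omega+\bC\,(x\,dy-y\,dx)$. Since $x\,dy-y\,dx$ is not closed, $t\in\fm_P^3$. By Proposition \ref{P:S}, the cokernel of $\Phi_{\fm_P}$ is $T/(\sK+\ker\iota_P)\cong\iota_P(T)/\iota_P(\sK)$.
\end{proof}

Our aim is therefore the following.

\begin{prop}\label{P:main}
If $d\ge12$, then $\iota_P:\sK\to H^0(\fm_P^3(H))$ is surjective.
\end{prop}

We need two lemmas on sheaves. Call a torsion free sheaf $\cF$ on $S$ \emph{good} if $c_1(\cF)=H$, $H^2(\cF)=0$, and $\cF$ is globally generated outside an integral curve of $|H|$. It has \emph{type} $(r,s)$ if its rank is $r$ and $\chi(\cF)=r+s$.

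\begin{lemma}\label{L:good}
Let $\cG,\cF$ be good sheaves.
\begin{itemize}
\item[(a)] Every non-zero map $\cG\to\cF$ is surjective outside $R$ and a finite set. In particular good sheaves are simple.
\item[(b)] If $\cG$ has rank $4$ and $\cF$ has rank $3$, then up to scalars only finitely many maps $\cG\to\cF$ are surjective on $S\setminus P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Q$ be a torsion free quotient of rank $r>0$ of a good sheaf. The determinant of $r$ general sections of $Q$ vanishes on a divisor not containing $R$. This divisor is non-zero, for otherwise $Q^{\vee\vee}\cong\cO_S^r$, whereas a good sheaf has no non-zero map to $\cO_S$. So $c_1(Q)$ has positive weight.

Applying this to the image of the map, we see that $c_1$ of the cokernel has weight $\le0$. Applying it to the cokernel modulo torsion, we see that the cokernel is a torsion sheaf of weight $0$, as claimed. An endomorphism has constant eigenvalues. After subtracting one of them it is not generically surjective, hence zero.

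(b) Otherwise there is a non-constant morphism from a nonsingular projective curve $\Gamma$ to $\bP\Hom(\cG,\cF)$ such that all but finitely many points of $\Gamma$ give maps surjective on $S\setminus P$. Let $\Theta$ be a general curve in a base point free multiple of $H_0$. It avoids $R$ and any given finite set. By (a), we get on $\Gamma\times\Theta$ a surjection of vector bundles $\cG\to\cF(\eta)$, where $\eta$ is the hyperplane class on $\Gamma$. Its kernel is a line bundle of class $-3\eta$. Hence
\[
0=c_2(\cG)=2H\eta-3\eta(H+3\eta)=-H\eta
\]
on $\Gamma\times\Theta$, which is absurd.
\end{proof}

By \cite{Mu}, the simple sheaves with $c_1=H$ and type $(r,s)$ have a nonsingular symplectic moduli space $M_{r,s}$, and
\[
\dim M_{r,s}=2d+2-2rs.
\]
For a family of good sheaves, or of pairs of good sheaves, we write $\mu(\cdot)$ for the dimension of its image in the moduli space, or in the product of the two moduli spaces.

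\begin{lemma}\label{L:iso}
Let $\cG,\cF$ be flat families of good sheaves of types $(r,s)$, $(r',s')$ over a nonsingular variety $W$. Suppose that $[\cG]-[\cF]$ is a combination of $[\cO_{W\times S}]$ and $[\cO_{W\times P}]$ in the Grothendieck group. Then
\[
\mu(\cG,\cF)\le2d+2-rs-r's'.
\]
\end{lemma}

\begin{proof}
Up to a universal constant, the pull-back to $W$ of the symplectic form is the component of $\mathrm{ch}_2$ of the family in $H^0(\Omega^2_W)\otimes H^2(\cO_S)$ \cite[Chapter 10]{HL}. This component is additive, and vanishes for sheaves pulled back from $S$. So the two pull-backs agree. The image of $W$ in $M_{r,s}\times M_{r',s'}$ is then isotropic for the difference of the two forms, and has at most half the dimension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
By Lemma \ref{L:free}, the system $|\sigma^*H-3E|$ has dimension $d-5$, and its general member $D'$ is a nonsingular connected curve of genus $d-2$. It is enough to show that the equation of $D=\sigma(D')$ lies in $\iota_P(\sK)$ for general $D'$.

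\emph{Step 1: a family of sheaves.} By the existence theorem of Brill--Noether theory \cite[Chapter V]{ACGH}, the line bundles $B$ on $D'$ with $h^0(B)=h^1(B)\ge3$ form a non-empty set of dimension at least $d-11$. So there is an irreducible family $W$ of pairs $(D',B)$ which dominates $|\sigma^*H-3E|$, with
\[
\dim W\ge2d-16.
\]
We freely replace $W$ by a nonsingular variety \'etale over an open subset. Thus all sheaves below form flat families with constant numerical invariants.

We identify $B$ and $B'=\omega_{D'}\otimes B^{-1}$ with their direct images on $S$. Then $B'=\mathcal{E}xt^1(B,\cO_S)$, and the fibres of $B$ and $B'$ at $P$ have dimension $D'\cdot E=3$. Let $Q$ and $Q'$ be the stalks at $P$ of the cokernels of the evaluation maps of $B'$ and of $B$, in this order. Let $\ell,\ell'$ be their lengths and $b,b'\le 3$ their minimal numbers of generators. Exchanging $B$ and $B'$ if necessary, we assume that $\ell\ge\ell'$, and that $b\ge b'$ if $\ell=\ell'$.

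Put $n=h^0(B)$ and form the universal extension
\[
0\longrightarrow\cO_S^n\longrightarrow\cE\longrightarrow B\longrightarrow0.
\]
Then $h^0(\cE)=2n$ and $h^1(\cE)=h^2(\cE)=0$. The sheaf $\cE$ has projective dimension at most $1$, and $\mathcal{E}xt^1(\cE,\cO_S)$ is the cokernel of the evaluation map of $B'$, which has finite length. So $\cE$ is torsion free, hence good of type $(n,n)$, and its fibre $\cE|_P$ has dimension $n+b$.

The evaluation maps of $\cE$ and $B$ have the same cokernel, so $H^0(\cE)\to\cE|_P$ has rank $n+b-b'$. On the subspace $H^0(\cO_S^n)$ it has rank $n+b-3$. This places the subspace in a Schubert variety of codimension $(3-b)(3-b')$ in the Grassmannian $G(n,2n)$. Since $\cE$ and the subspace determine $(D',B)$, we get
\begin{equation}\label{E:low}
\mu(\cE)\ge2d-16-n^2+(3-b)(3-b').
\end{equation}

\emph{Step 2: $\ell=\ell'=0$.} Suppose that $\ell\ge1$. Let $\cF$ be the hull of $\cE$ at $P$, that is, the sheaf equal to $\cE^{\vee\vee}$ near $P$ and to $\cE$ elsewhere. The module $\cF/\cE$ is dual to $Q$, so $\cF$ is good of type $(n,n+\ell)$. The quotients of $\cO_{S,P}^n$ of length $\ell$ depend on $n\ell-1$ parameters \cite{EL}. Hence $\mu(\cE)\le2d+1-2n^2-n\ell$, and \eqref{E:low} gives
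\begin{equation}\label{E:17}
n^2+n\ell+(3-b)(3-b')\le17.
\end{equation}
So $n=3$ and $\ell\le2$.

If $\ell=2$, then \eqref{E:17} and our convention force $b=2$. So $\cF/\cE\cong\bC_P^2$, and for given $\cF$ such quotients form a $\bP^2$. Thus $\mu(\cE)\le\dim M_{3,5}+2=2d-26$, against \eqref{E:low}.

If $\ell=1$, then $b=1$ and \eqref{E:17} forces $b'=\ell'=1$. Now \eqref{E:low} reads
\begin{equation}\label{E:21}
\mu(\cE)\ge2d-21.
\end{equation}
Let $\cE'$ be the kernel of $\cE\to Q'=\bC_P$. It has the same sections as $\cE$, so $h^1(\cE')=1$. The non-split extension
\[
0\longrightarrow\cO_S\longrightarrow\cG\longrightarrow\cE'\longrightarrow0
\]
defines a good sheaf of type $(4,3)$, with a map $\cG\to\cF$ whose image is $\cE'$. The cokernel $\cF/\cE'$ has length $2$ and is supported at $P$.

If $\cF/\cE'$ is cyclic, then $\cE$ is the only sheaf strictly between $\cE'$ and $\cF$. By Lemma \ref{L:good}(b), the pair $(\cG,\cF)$ determines $\cE$ up to finitely many choices. Lemma \ref{L:iso} gives $\mu(\cE)\le2d-22$, against \eqref{E:21}.

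If $\cF/\cE'\cong\bC_P^2$, the stalk $\cE'_P\cong\cO_{S,P}\oplus\fm_P\oplus\fm_P$ needs five generators. So $\cG$ is not locally free at $P$, and its hull at $P$ is good of type $(4,s)$ with $s\ge4$. Lemma \ref{L:iso}, applied to this hull and $\cF$, gives $\mu(\cF)\le2d-26$. Then $\mu(\cE)\le2d-24$, again contradicting \eqref{E:21}.

\emph{Step 3: the determinant.} We now have $b=b'=0$, and \eqref{E:low} together with $\mu(\cE)\le2d+2-2n^2$ gives $n=3$. So $\cE$ has rank $3$ and six sections, and it is locally free and globally generated at $P$. For $x,y$ in the locally free locus put
\[
\kappa(x,y)=\det\bigl[H^0(\cE)\longrightarrow\cE|_x\oplus\cE|_y\bigr].
\]
This extends across codimension $2$ to a section of $H\boxtimes H$. Exchanging the two blocks of three rows shows that $\kappa$ is antisymmetric. Subtracting one block from the other shows that $\kappa$ vanishes to order $3$ along $\Delta$. Hence $\kappa\in\sK$.

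The kernel of the surjection $H^0(\cE)\to\cE|_P$ is $H^0(\cO_S^3)$. So $\kappa(P,\cdot)$ is a non-zero multiple of the determinant of $\cO_S^3\to\cE$, which is an equation of $D$.
\end{proof}

For $d=10$ the line bundles $B$ need not exist, and we argue differently. Cukierman and Ulmer \cite{CU} proved that the curves of genus $10$ with non-surjective Wahl map form the closure of the K3 locus, whose general member has corank $4$. So in genus $10$ a Wahl map of corank at most $3$ is bijective.

\begin{prop}\label{P:ten}
Let $d=10$ and $H^1(\Omega(H))=0$. Then $\iota_P:\sK\to H^0(\fm_P^3(H))$ is bijective for general $P$. If $\Pic(S)=\bZ H$, it is bijective for every $P$.
\end{prop}

\begin{proof}
By Proposition \ref{P:S} and Riemann--Roch, $\dim\sK=66-60=6$. The target has dimension $6$ by Lemma \ref{L:free}.

The sections in $\sK$ define a symmetric rational map $\psi:S\times S\dashrightarrow\bP^5$ with non-degenerate image. For general $P$, the span $L_P$ of $\psi(P\times S)$ has dimension $\operatorname{rk}\iota_P-1$, and $\psi(P,P')\in L_P\cap L_{P'}$. Suppose that $\operatorname{rk}\iota_P\le2$. The $L_P$ cannot all coincide, so they are lines meeting pairwise. Then either they lie in a plane, or they pass through one point and $\psi$ is constant. Both contradict non-degeneracy. So $\cork\iota_P\le3$ for general $P$.

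A general $C\in|\sigma^*H-2E|$ is the normalization of a curve with one node, at $P$, for which $\cA=\fm_P$ and $f\in\cA^2$. By Lemmas \ref{L:factor}, \ref{L:rho} and \ref{L:iota} we have $\cork\Phi_C\le3$, so $\Phi_C$ is bijective. If $\kappa\in\sK$ and $\iota_P(\kappa)=0$, then $\kappa$ lies in $\bigwedge^2H^0(\fm_P(H))$ and restricts to an element of $\ker\Phi_C=0$. So $\kappa=f\wedge t$ for some $t$, and $w(f,t)=0$ forces $\kappa=0$. This proves the first assertion.

Let $\Pic(S)=\bZ H$. By Lemma \ref{L:free}, $V\otimes\cO_S$ surjects onto the bundle of $2$-jets of $H$. The kernel $N$ has rank $6$ and $c_1(N)=-6H$. The maps $\iota_P$ are the fibres of a map $\sK\otimes\cO_S\to N(H)$. Its determinant is a non-zero section of $\cO_S$, so it vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
Here $d=g$. Suppose first that $\Pic(S)=\bZ H$. Since $H^2=20$ or $H^2\ge24$, we have $H^1(\Omega(H))=0$ by \cite[Theorem 3.2]{To}. By Lemma \ref{L:iota} and Propositions \ref{P:main} and \ref{P:ten}, $\Phi_{\fm_P}$ is surjective for every $P\in S$. Both properties are open in families, the second because $S$ is proper. So they also hold for general $(S,H)$.

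If the only singularity of $\wt C$ is a node or an ordinary cusp at $P$, then $\cA=\fm_P$ and $f\in\cA^2$. Lemmas \ref{L:factor} and \ref{L:rho} conclude the proof.
\end{proof}

\section{Curves with several nodes}\label{S:many}

To use \S\ref{S:one} in Picard rank two, we need the vanishing of $H^1(\Omega(H))$ there.

\begin{prop}\label{P:R}
Let $d=10$ or $d\ge12$, and let $k\ge2$. There is an admissible $(S,H)$ with $H^2=2d$, $H\cdot R=k$ and $H^1(\Omega(H))=0$.
\end{prop}

\begin{proof}
Let $\Gamma\subset\bP^{d+1}$ be a general elliptic normal curve, and let $L_1,L_2\in\Pic^2(\Gamma)$ be very general. The lines spanned by the divisors of $|L_i|$ sweep out a rational normal scroll $\Sigma_i$, with ruling $F_i$. The two scrolls meet transversally along $\Gamma$, which is anticanonical on both. For our values of $d$, Ciliberto, Lopez and Miranda \cite{CLM93} degenerate $\Sigma_1\cup\Sigma_2$ to a union of planes whose hyperplane section has gaussian map $\bigwedge^2H^0(\omega)\to H^0(\Omega^1\otimes\omega^2)$ of corank one. So a general hyperplane section $D_0$ of $\Sigma_1\cup\Sigma_2$ has corank at most one.

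Write $k=a_1+a_2$ with $a_1-a_2\in\{0,1\}$. Put $c=1$ if $k$ is odd and $c=-1$ if $k$ is even. Choose a reduced divisor $z_1+\dots+z_{16}\in|N_{\Gamma/\Sigma_1}\otimes N_{\Gamma/\Sigma_2}|$, disjoint from $D_0$, with
\[
z_1+cz_2\sim a_1L_1-a_2L_2.
\]
Blow up $\Sigma_1$ at these points, with exceptional curves $e_i$, and glue the result to $\Sigma_2$ along $\Gamma$. We obtain a K3 surface $S_0$ of type II which is d-semistable: the two normal bundles of $\Gamma$ are dual to each other. It carries the hyperplane bundle $H$ and the line bundle
\[
R=(a_1F_1-e_1-ce_2,\ a_2F_2),\qquad R^2=-2,\quad H\cdot R=k.
\]

By \cite[Theorem 5.10]{Fr}, the versal deformation space of $S_0$ has a nonsingular $20$-dimensional component $T$ with the following property. The locally trivial d-semistable deformations form a nonsingular hypersurface $T_0\subset T$, and all other fibres over $T$ are nonsingular K3 surfaces. Since $h^2(\cO_{S_0})=1$, the locus in $T$ over which $H$ and $R$ extend is cut out by two equations, so it has dimension at least $18$.

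On $T_0$ each of the two conditions says that two restrictions to the double curve agree, and these conditions have independent differentials. Indeed, regluing by a translation of $\Gamma$, while moving $z_{16}$ to keep d-semistability, destroys $H$ to first order. Moving $z_1$ and $z_{16}$ in opposite directions preserves $H$ and destroys $R$ to first order. So the locus meets $T_0$ in dimension $17$, and $S_0$ has a smoothing $S$ to which $H$ and $R$ extend.

On $S_0$ the bundle $H$ is globally generated. It has no higher cohomology, since this is true for its restriction to the first component and for $H+K_{\Sigma_2}$ on the second. So $H$ is globally generated on $S$, the curve $D_0$ deforms, and a general $D\in|H|$ on $S$ has $\cork\Phi_D\le1$.

The classes $(F_1-e_3-e_4,0)$ and $(e_1-e_3,0)$ have degree $0$ on $\Gamma$. So they come from $H^2(S_0,\bZ)$ and give classes in $H^2(S,\bZ)$. Their intersection numbers with $(H,R)$ are $(1,0)$ and $(0,1)$, hence $\bZ H\oplus\bZ R$ is primitive in $H^2(S,\bZ)$. After a further small deformation we may assume that it equals $\Pic(S)$.

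By \eqref{E:disc}, every class $M$ of square $-2$ has $|H\cdot M|\ge k$. So $H$ is ample. The class $R$ is effective and has a $(-2)$-curve as a component. This component has degree at least $k$, so it is all of $R$. Thus $(S,H)$ is admissible.

For the nonsingular curve $D$, sequence \eqref{E:res} reads
\[
0\longrightarrow\Omega(H)\longrightarrow\cK(2H)\longrightarrow\omega_D\longrightarrow0.
\]
It is exact on global sections, thanks to the forms $w(t,f)$ with $t\in H^0(H)$. Also $H^2(\Omega(H))=0$ by Nakano vanishing. So $h^1(\cK(2H))=h^1(\Omega(H))+1$. By \eqref{E:rho} and Proposition \ref{P:S} this is the corank of $H^0(\rho)$, which is at most $\cork\Phi_D\le1$ by Lemma \ref{L:factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:many}]
Openness is clear, and by Theorem \ref{T:one} and Lemma \ref{L:free} we may assume $\delta\ge2$. Take $(S,H)$ as in Proposition \ref{P:R}, with $d=g$ and $k=\delta$, and let $P\in S$ be general. By Lemma \ref{L:free} there is an integral curve $\wt C\in|H|$, transversal to $R$, whose only singularity is a node at $P$. Its normalization $C$ has surjective Wahl map, by Lemmas \ref{L:factor}, \ref{L:rho}, \ref{L:iota} and Propositions \ref{P:main}, \ref{P:ten}.

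Glue $C$ to $R$ at one of their intersection points. We get a nodal curve $C_0$ of arithmetic genus $g$, with stable model $C$, and an unramified map $\varphi:C_0\to S$. Its image is a nodal curve in the primitive class $H'=H+R$, and $H'^2=2(g+\delta)-2$.

The normal bundle of $\varphi$ is $\omega_{C_0}$, with $h^0=g$ and $h^1=1$. So the deformation space of $\varphi$ over the $20$-dimensional Kuranishi space of $S$ has dimension at least $19+g$, and its central fibre has dimension at most $g$. It maps to the nonsingular $19$-dimensional locus on which $H'$ remains algebraic, and therefore dominates this locus.

Let $\varphi_t:C_t\to S_t$ be a small deformation with $\Pic(S_t)=\bZ H'$. Its image cycle is integral and nodal. Since $\varphi_t$ contracts no component, $C_t$ is irreducible. The only node of $C_0$ is separating, so $C_t$ is nonsingular. Thus $C_t$ is the normalization of a $\delta$-nodal curve in $|H'|$. It is a small deformation of $C$, so its Wahl map is surjective.

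The existence of such a curve is a constructible condition on the irreducible moduli space of primitively polarized K3 surfaces of genus $g+\delta$. It holds on a Zariski dense subset, hence for the general surface.
\end{proof}

\section{Curves with arbitrary singularities}\label{S:all}

In this section the hypotheses are those of Theorem \ref{T:all}. Put $h=\sqrt{H^2}$ and $e=\sum m_i^2$. Put $c=3$ if all $m_i=2$, and $c=6$ otherwise. Then $h\ge\sqrt e+3c/2$, and in particular $H^2>42$. We use the standard properties of multiplier ideals from \cite[Chapter 9]{La04}: the birational transformation rule, the formula for products, subadditivity and Nadel vanishing.

The walls met by $H-t\eps$ come from classes $nH-a\eps$ with $a^2=dn^2+1$, or with $a^2=dn^2+5$ and $n$ even. For $t>0$ they are met at $t=dn/a$, where $t^2\ge d^2/(d+5/4)>8d/9$. So $H-t\eps$ is ample for $0<t\le2h/3$. Hence we can choose a rational number $\lambda>\sqrt e/h$ such that
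\begin{equation}\label{E:lambda}
(1-\lambda)H-t\eps\ \text{ is ample for }0<t\le c,\qquad\lambda+3/h<1.
\end{equation}

Let $\sigma:X\to S$ be the blow-up of all singular points of $\wt C$, infinitely near ones included, with total exceptional divisors $E_i$. Then $\cA=\sigma_*\cO_X(K_X-\sum m_iE_i)$. The class $\lambda\sigma^*H-\sum m_iE_i$ has positive square and meets $\sigma^*H$ positively, so it is big. Thus there is an effective $\mathbb Q$-divisor $B\sim_{\mathbb Q}\lambda H$ with $\sigma^*B\ge\sum m_iE_i$. Its multiplier ideal $\cJ=\cJ(B)$ is contained in $\cA$. Since $\lambda<1$ and $\Pic(S)=\bZ H$, all coefficients of $B$ are less than $1$. So $\cJ$ has finite colength.

\begin{prop}\label{P:J}
The map $\Phi_\cI$ is surjective for every ideal $\cI\supset\cJ$.
\end{prop}

\begin{proof}
We begin with $\cI=\cJ$. Let $\cJ_Y=\cJ(Y,B_1+B_2)$. Since $K_Y=\Lambda$ and $(1-\lambda)(H_1+H_2)-3\Lambda$ is ample, Nadel vanishing gives $H^1(Y,\cJ_Y(H_1+H_2-2\Lambda))=0$. By the Leray spectral sequence,
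\[
H^1(S\times S,\mathcal M\otimes(H\boxtimes H))=0,\qquad\mathcal M:=\beta_*(\cJ_Y(-2\Lambda)).
\]
Since $\beta_*(\cJ_Y(\Lambda))=\cJ\boxtimes\cJ$, we have $\mathcal M\subset(\cJ\boxtimes\cJ)\cap\cI_\Delta^2$. Equality holds off $\Delta$, and at $(x,x)$ for $x\notin\operatorname{Supp}B$.

Equality also holds at $(x,x)$ when $x$ is a nonsingular point of $\Gamma=\operatorname{Supp}B$. Indeed, over a neighbourhood of this point, $\Gamma_1$ is the blow-up of $\Gamma\times S$ along the diagonal of $\Gamma$. It is nonsingular, and $\Gamma_2$ cuts on it a reduced divisor with normal crossings. By inversion of adjunction $(Y,\Gamma_1+\Gamma_2)$ is log canonical there. As the coefficients of $B$ are less than $1$, the ideal $\cJ_Y$ is trivial there. So the inclusion has finite colength, and \eqref{E:crit} holds for $\cJ$.

Next we claim that
\begin{equation}\label{E:jets}
H^1(\fm_x^2\cI(H))=0\qquad\text{for all }x\in S\text{ and all }\cI\supset\cJ.
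\end{equation}
By \eqref{E:lambda} there is an effective $B'\sim_{\mathbb Q}\lambda'H$ of multiplicity at least $3$ at $x$, with $\lambda+\lambda'<1$. The ideal $\cJ(B+B')$ has finite colength, and by subadditivity it is contained in $\cJ\cdot\cJ(B')\subset\fm_x^2\cI$. Nadel vanishing gives $H^1(\cJ(B+B')(H))=0$, and \eqref{E:jets} follows.

We conclude by induction on the length of $\cI/\cJ$. Suppose that $\Phi_\cI$ is surjective, and let $\cI'\supset\cI$ with $\cI'/\cI\cong\bC_x$. By \eqref{E:jets} we have $H^1(\cI(H))=0$, so there is a section $a$ of $\cI'(H)$ with $\cI'_x=\cI_x\oplus\bC a$. The quotient $\Omega_{\cI'}/\Omega_\cI$ consists of the classes of the forms $w(a,b)$ with $b\in\cI_x$. Since $\fm_xa\subset\cI_x$, identity \eqref{E:w2} shows that this class depends only on $b$ modulo $\fm_x^2\cI_x$. By \eqref{E:jets} we may therefore take $b\in H^0(\cI(H))$. So the image of $\Phi_{\cI'}$ surjects onto $\Omega_{\cI'}/\Omega_\cI$. It also contains $H^0(\Omega_\cI(2H))$, hence $\Phi_{\cI'}$ is surjective.
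\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
By Proposition \ref{P:J}, $\Phi_\cA$ is surjective. In view of Lemma \ref{L:factor}, it remains to check the hypothesis of Lemma \ref{L:rho}.

If all $m_i=2$, then at each singular point $f=y^2-x^j$ in suitable coordinates, and $\cA=(y,x^{\lfloor j/2\rfloor})$. So $f\in\cA^2$. Moreover $H^1(\Omega(H))=0$ by \cite[Theorem 3.2]{To}.

Otherwise $c=6$. Let $q:\Lambda\to S$ be the projection and $\xi=-\Lambda|_\Lambda$, so that $q_*\cO_\Lambda(\xi)=\Omega$ and $K_\Lambda=-2\xi$. The class $3\xi+(1-\lambda)q^*H$ is half the restriction of $\pi^*((1-\lambda)H-6\eps)$, hence ample. Since $q$ is smooth, $\cJ(q^*B)=q^*\cJ$. Nadel vanishing gives
\[
H^1(S,\cJ\Omega(H))=H^1(\Lambda,q^*\cJ\otimes\cO_\Lambda(\xi+q^*H))=0.
\]
As $\cA/\cJ$ has finite length, $H^1(\cA\Omega(H))=0$.
\end{proof}

\end{document}
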